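\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{con}[prop]{Construction}

\begin{document}

\title{Toric varieties and simple polytopes without origami structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every complex dimension $n\geqslant3$ we construct smooth complete toric
varieties which are not homotopy equivalent to any toric origami manifold.
For $n\geqslant18$ we find a simple $n$-polytope with $n+3$ facets which
carries quasitoric manifolds, none of them toric origami. We also show that
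Oda's non-projective threefold is toric origami. This answers three questions
of Ayzenberg, Masuda, Park and Zeng.
\end{abstract}

\maketitle

\section*{Introduction}

Cannas da Silva, Guillemin and Pires \cite{CGP} classified toric origami
manifolds by origami templates, that is, by collections of Delzant polytopes
glued along facets. Masuda and Park \cite{MPa} showed that every quasitoric
$4$-manifold is toric origami. Ayzenberg, Masuda, Park and Zeng \cite{AMPZ}
then found, for each $n\geqslant3$, quasitoric $2n$-manifolds which are not
equivariantly homeomorphic to toric origami manifolds.

The obstruction in \cite{AMPZ} concerns a given torus action, and it needs a
characteristic function with many repeated values. So it cannot be applied to
toric varieties, whose rays are distinct. Problem~2 of \cite{AMPZ} asks whether
a smooth complete toric variety can fail to be toric origami. Our main result
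shows that it can, even when the action is forgotten.

\begin{thm}\label{thmMain}
For every $n\geqslant3$ there are infinitely many smooth complete toric
varieties of complex dimension $n$ whose integral cohomology rings are not
isomorphic, as graded rings, to that of any toric origami manifold. These
varieties are quasitoric, and none of them is homotopy equivalent to a toric
origami manifold.
\end{thm}

The range of $n$ is optimal, since smooth complete toric curves and surfaces
are projective. Problem~1 of \cite{AMPZ} asks for an obstruction which depends
only on the orbit polytope. We give one in high dimensions.

\begin{thm}\label{thmPolytope}
For every $n\geqslant18$ there is a simple $n$-polytope $P$ with $n+3$ facets
such that quasitoric manifolds over $P$ exist, but none of them is
equivariantly homeomorphic to a toric origami manifold.
\end{thm}

The number of facets is optimal: a simple polytope with fewer facets is
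combinatorially a simplex or a product of two simplices, so it has a Delzant
realization. We do not know whether some simple polytope of dimension between
$3$ and $17$ has the same property.

Problem~3 of \cite{AMPZ} asks about the simplest candidate for
Theorem~\ref{thmMain}, the non-projective threefold of Oda
\cite[p.~84]{Oda}. It turns out not to be an example.

\begin{thm}\label{thmOda}
Oda's threefold is equivariantly homeomorphic to a toric origami manifold,
whose template consists of four polytopes.
\end{thm}

Our fans repeat the twist in Oda's example on a large scale. From \cite{AMPZ}
we take the idea of finding a central polytope in a template on a ``fat''
sphere. The new ingredients are an arithmetic classification of long folds and
an argument with level curves of the moment map. The passage to cohomology
rings rests on the rigidity theorem of Buchstaber, Erokhovets, Masuda, Panov
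and Park \cite{BEMPP}. The polytopes of Theorem~\ref{thmPolytope} have
heptagonal Gale diagrams. Such polytopes are known to carry characteristic
functions \cite{Er} but no smooth complete fans \cite{GKS,CP}.

Section~\ref{secPrelim} collects the facts we need about torus actions and
templates. Section~\ref{secFan} describes the fans. The three theorems are
proved in Sections~\ref{secMain}, \ref{secPolytope} and~\ref{secOda}, and
Section~\ref{secOpen} lists what remains open.

\section{Topological preliminaries}\label{secPrelim}

\subsection{Weighted spheres and cohomology}
Cohomology has integer coefficients, and equivariant maps are understood up to
automorphisms of the torus.

Let $M$ be a closed orientable $2n$-manifold with an effective smooth action of
$T^n$, and suppose that $H^*(M)$ is generated in degree two. We use the
following results of Masuda and Panov \cite{MP}. The action is locally
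standard. The orbit space $Q$ and all nonempty intersections of its facets are
acyclic, and the preimages of these intersections again have cohomology
generated in degree two. Let $K$ be the nerve of the facets of $Q$, and write
$G_p$ for the facet corresponding to a vertex $p$ of $K$. The stabilizer of
$G_p$ is given by a primitive vector $\Lambda(p)\in\Z^n$, defined up to sign.
Then $Q$ and $\Lambda$ determine $M$ up to equivariant homeomorphism, and
\begin{equation}\label{eqCoh}
H^*(M)\cong\Z[v_p]\Big/\Big(\prod_{p\in\tau}v_p,\ \ \sum_p\langle\xi,\Lambda(p)\rangle v_p\Big),
\end{equation}
where $\tau$ runs over the minimal non-faces of $K$ and $\xi$ over $\Z^n$.

Following \cite{AMPZ}, we call $(K,\Lambda)$ the \emph{weighted sphere} of $M$.
For a smooth complete toric variety it consists of the simplicial complex of
the fan and the primitive generators of the rays. If $K$ is dual to a simple
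polytope, $M$ is quasitoric. For $n=3$ every simplicial $2$-sphere is dual to a
simple polytope, by Steinitz's theorem.

A simplicial $2$-sphere other than $\partial\Delta^3$ is a \emph{Pogorelov
sphere} if every $3$-cycle in it bounds a triangle and every $4$-cycle has a
chord.

\begin{prop}[{\cite[Theorem 5.2]{BEMPP}}]\label{propRigid}
Suppose that two quasitoric $6$-manifolds have isomorphic graded cohomology
rings, and that the sphere of one of them is a Pogorelov sphere. Then their
weighted spheres are isomorphic, up to an automorphism of $\Z^3$ and the signs
of the vectors.
\end{prop}

\subsection{Origami templates}
An origami template consists of a finite connected graph $\Gamma$, a Delzant
polytope in $\R^n$ for each node, and for each edge a common facet of the
polytopes at its ends. These polytopes must coincide near that facet, and the
facets chosen in any one polytope must be disjoint. We call the polytopes
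\emph{pieces} and the chosen facets \emph{folds}. Toric origami manifolds
correspond bijectively to templates \cite{CGP}.

We recall some facts from \cite{HP} and \cite[Sections 1 and 2]{AMPZ}. If the
action is locally standard, then $\Gamma$ has no loops, $Q$ is obtained by
gluing the pieces along the folds, and $Q\simeq\Gamma$. The facets of $Q$ are
glued from the non-fold facets of the pieces, and their normal vectors give
$\Lambda$. The preimage of every face of $Q$ is again toric origami.

For the rest of this section let $M$ be an orientable toric origami manifold
with cohomology generated in degree two. Then $\Gamma$ is a tree, $Q$ is a ball
and $K$ is a simplicial sphere. The following properties come directly from the
gluing.

\begin{itemize}
\item[(O1)] The inclusions of the pieces define a map $\mu\colon Q\to\R^n$.
Each facet $G_p$ has a well-defined primitive outward normal
$\nu_p=\varepsilon_p\Lambda(p)$. We call $\varepsilon_p=\pm1$ the \emph{sign}
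of $p$. There is a function $\ell_p=c_p-\langle\nu_p,\mu\rangle$ on $Q$ which
vanishes on $G_p$. On any piece meeting $G_p$ it is nonnegative and vanishes
only on $G_p$.
\item[(O2)] Every fold separates $Q$ into two parts, so the pieces which meet a
connected subset of $Q$ form a subtree of $\Gamma$. Pairwise intersecting
subtrees of a tree have a common point. Hence finitely many pairwise
intersecting connected subsets of $Q$ all meet one piece.
\item[(O3)] Let $n=3$, and let $F$ be a fold with primitive normal $w$. The
sides of the convex polygon $F$ lie on distinct facets of $Q$, which form a
simple cycle $C(F)$ in $K$. An edge $pq$ belongs to $C(F)$ exactly when
$G_p\cap G_q$ meets $F$. The vectors $\nu_p\bmod w$ are the outward normals of
the sides. As one goes around $C(F)$, the number $\det(\nu_p,\nu_q,w)$ for
consecutive vertices $p,q$ is constant and equal to $\pm1$.
\end{itemize}

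\begin{lemma}\label{lemTriangle}
Let $T$ be a triangular $2$-face of $Q$, with edges $T\cap G_a$, $T\cap G_b$,
$T\cap G_c$. Evaluate each of $\ell_a,\ell_b,\ell_c$ at the vertex of $T$
opposite to its edge. At least two of the three values are positive.
\end{lemma}

\begin{proof}
On $T$ there is a relation $\alpha\ell_a+\beta\ell_b+\gamma\ell_c=\kappa$ with
$\alpha\beta\gamma\ne0$. The three values are $\kappa/\alpha$, $\kappa/\beta$
and $\kappa/\gamma$. If two of them are not positive, then after renaming and
changing the overall sign we have $\kappa\geqslant0$ and $\alpha,\beta<0$. By
(O2) some piece meets all three edges of $T$. It intersects $T$ in a convex
polygon with a side on each of these edges. At an inner point of the side on
$G_c$ we have $\ell_c=0$ and $\ell_a,\ell_b>0$. This gives $\kappa<0$, a
contradiction.
\end{proof}

\section{A twisted fan}\label{secFan}

\begin{con}\label{conFan}
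Let $L$ be a large integer, and put $N=120L^2$ and $b=10N$. Choose a basis
$x_1,x_2,u$ of $\Z^3$ and put $x_3=bu-x_1-x_2$. Subscripts are taken modulo
$3$, and we normalize so that $\det(x_i,x_{i+1},u)=1$. Write $p_i(m)=x_i+mu$.
The vertices of the complex $K_L$ are the following vectors:
\begin{itemize}
\item the \emph{lane vertices} $p_i(m)$ with \emph{index} $0\leqslant m\leqslant N$;
for fixed $i$ they form the $i$-th \emph{lane};
\item the \emph{poles} $u$ and $-u$;
\item $s_i=p_i(N-L)+p_{i+1}(N)+u$ and $r_i=p_i(0)+p_{i+1}(L)-u$.
\end{itemize}
For every $i$ and $0\leqslant m<N-L$ we take the triangles
\[
\{p_i(m),p_{i+1}(m+L),p_{i+1}(m+L+1)\},\qquad
\{p_i(m),p_i(m+1),p_{i+1}(m+L+1)\}.
\]
We add the cone with apex $s_i$ over the cycle
$\bigl(p_{i+1}(N),p_i(N-L),\dots,p_i(N),u\bigr)$ and the cone with apex $r_i$
over the cycle $\bigl(p_i(0),p_{i+1}(L),\dots,p_{i+1}(0),-u\bigr)$.
\end{con}

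The edges $p_i(m)p_{i+1}(m')$ are called \emph{rungs}. They are exactly the
pairs with $m'-m\in\{L,L+1\}$.

The triangles listed for a given $i$ span cones in the $i$-th \emph{sector}
$\R_{\geqslant0}x_i+\R_{\geqslant0}x_{i+1}+\R u$. In the basis $x_i,x_{i+1},u$
all their determinants are $\pm1$. Slice the sector by the plane on which the
coefficients of $x_i$ and $x_{i+1}$ add up to $1$. The slice is a vertical
strip, and the two lanes lie on its boundary lines. The rungs triangulate its
middle part. The ray of $s_i$ meets its midline above the highest rung, and the
ray of $r_i$ meets it below the lowest rung. So the cones tile the sector. The
three sectors match along their walls and cover $\R^3$. We obtain a smooth
complete fan, and we denote its toric variety by $X_L$.

The lane vertices form a large piece of a flat cylinder. Indeed, let $j\in\Z$
lift the number of a lane and put $k=m-jL$. In the coordinates $(j,k)$ the
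edges have directions $(0,1)$, $(1,0)$, $(1,1)$. Thus the lane vertices span a
full subcomplex of the regular triangular lattice modulo the translation by
$(3,-3L)$. This translation has length $3L+3$ in the graph metric.

\begin{lemma}\label{lemPog}
$K_L$ is a Pogorelov sphere.
\end{lemma}

\begin{proof}
A cycle of length at most $4$ on lane vertices lifts to a cycle in the
triangular lattice, where the required property holds. For cycles through
another vertex $v$ it is enough to check two things. First, the link of $v$ has
no chords. Second, if a vertex outside the star of $v$ has more than one
neighbour in the link, then it has exactly two and they are adjacent. By the
symmetry $p_i(m)\mapsto p_{-i}(N-m)$ we may assume $v=u$ or $v=s_i$. Put
$y_i=p_i(N)$. Both links are chordless by the description of the rungs.

The link of $u$ is $(y_1,s_1,y_2,s_2,y_3,s_3)$. The outside vertices with
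several neighbours in it are $p_i(N-1)$, with neighbours $y_i,s_i$, and
$p_i(N-L)$, with neighbours $s_i,y_{i+1}$.

For the link of $s_i$ these vertices are $p_i(N-L-1)$, with neighbours
$p_i(N-L),y_{i+1}$; the vertex $s_{i-1}$, with neighbours $y_i,u$; the vertex
$s_{i+1}$, with neighbours $y_{i+1},u$; and vertices of lane $i-1$, with two
consecutive neighbours in lane $i$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}\label{secMain}

We first prove the equivariant statement in dimension three.

\begin{prop}\label{propMain}
If $L$ is large enough, no toric origami manifold has the same weighted sphere
as $X_L$.
\end{prop}

Suppose that one does, and fix its template. The signs $\varepsilon_p$ are
arbitrary. Define the \emph{height} on $Q$ by $h=\langle u,\mu\rangle$. The
plan is to find a long level curve of $h$ and to show that a single piece meets
it in many facets. The next lemma says that this is impossible.

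\subsection{Levels and lanes}
The vectors $p_i(m)$ and $p_i(m+1)$ differ by $u$. So $h$ is constant on the
common edge of their facets. Denote this constant by $\gamma_i(m)$.

\begin{lemma}\label{lemLevel}
Let $p_i(m)$ and $p_i(m')$, where $m<m'$, have the same sign. Suppose that some
piece contains points $y$ and $y'$ of their respective facets, both of height
$t$. Then $m'=m+1$ and $t=\gamma_i(m)$. In particular, the points of a given
height in a given piece lie on at most four facets of each lane.
\end{lemma}

\begin{proof}
The function $\ell_{p_i(m)}-\ell_{p_i(m')}$ depends only on $h$. By (O1) it is
nonpositive at $y$ and nonnegative at $y'$. So it vanishes at $y$, and $y$ lies
on both facets.
\end{proof}

For a fold $F$ with normal $w$ put $a_i=\det(x_i,u,w)$. Then $a_1+a_2+a_3=0$.
An edge of lane $i$ can belong to $C(F)$ only if $a_i=\pm1$. The same holds for
an edge joining lane $i$ to a pole.

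\begin{lemma}\label{lemSigns}
The sign $\varepsilon$ is constant on every path of at least three edges which
lies in $C(F)$ and in one lane. If $C(F)$ traverses two such paths, in lanes
$i$ and $j$, in opposite directions, then $a_i=-a_j$.
\end{lemma}

\begin{proof}
We have $\det(p_i(m),p_i(m+1),w)=a_i$ for all $m$. By (O3) the signs along the
path are therefore constant or alternating. In the second case the linear
function $\det(\,\cdot\,,u,w)$ changes sign at least three times on the normals
of the convex polygon $F$, which is impossible. The last assertion now follows
from (O3).
\end{proof}

\subsection{Long folds}
A lane vertex is \emph{central} if its index lies in $[N/3,2N/3]$. A fold is
\emph{long} if its cycle has more than $1000$ vertices.

\begin{lemma}\label{lemFolds}
Let $F$ be a long fold whose cycle has a central vertex. After a cyclic
renumbering of the lanes, $w=\pm(x_3+cu)$ for some integer $c$, and one of the
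following holds.
\begin{itemize}
\item[(a)] The vertices of $C(F)$ with index in $[N/4,3N/4]$ are all such
vertices of lanes $1$ and $2$, and $C(F)$ runs along these lanes through this
range.
\item[(b)] The cycle $C(F)$ consists of one pole, a path in lane $1$ and a path
in lane $2$ which start next to this pole, and a connection between the other
ends of the two paths. The connection is a rung, or two rungs through a vertex
of lane $3$. Each of the two paths has more than $N/5$ vertices.
\end{itemize}
In case {\rm(b)}, the sides of $F$ coming from either path form a chain along
which $h$ is strictly monotone and takes all its values on $F$. The remaining
sides have constant height.
\end{lemma}

\begin{proof}
Every vertex other than a pole is congruent to some $\pm x_i$ modulo $u$. So a
fold with $w=\pm u$ has at most six sides, and $(a_1,a_2,a_3)\ne0$.

\emph{Step 1: the cycle misses a sector.}
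Write $w=a_{i+1}x_i-a_ix_{i+1}+\sigma_iu$. Comparing these three expressions
gives
\begin{equation}\label{eqSigma}
\sigma_{i+1}-\sigma_i=b\,a_{i+1}.
\end{equation}
Call an edge \emph{oblique} if it is a rung or joins some $s_i$ or $r_i$ to a
lane vertex. An oblique edge of sector $i$ spans the same sublattice as a pair
$p_i(m),p_{i+1}(m')$, and we call $(m,m')$ its \emph{label}. For a rung the
label is given by its ends. For an edge at $s_i$ we have $m+m'=2N-L+1$ and
$m,m'\in[N-L,N+1]$. For an edge at $r_i$ we have $m+m'=L-1$ and
$m,m'\in[-1,L]$. If the edge lies in $C(F)$, then
\begin{equation}\label{eqOblique}
\sigma_i-a_{i+1}m+a_im'=\pm1 .
\end{equation}
Put $a=\max|a_i|$. If $C(F)$ had oblique edges in all three sectors, we would
get $|\sigma_i|\leqslant(2N+3)a$ for all $i$. Then \eqref{eqSigma} would give
$b\leqslant4N+6$, which is false. So some sector contains no oblique edge of
$C(F)$. During Step 2 we number the lanes so that this is sector~$3$.

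\emph{Step 2: the cycle follows two lanes.}
Assign to $p_i(m)$, for $i=1,2,3$, the \emph{position} $m-(i-1)L$. An edge of
$C(F)$ between lane vertices changes the position by at most $1$, and each
position is taken by at most three vertices. Since $F$ is long, $C(F)$ contains
a vertex whose position differs by $150$ from that of the given central vertex.

Call sector $i$ \emph{degenerate} if $a_i=a_{i+1}$. By \eqref{eqOblique}, a
nondegenerate sector contains at most four rungs of $C(F)$, two for each value
of $m'-m$. So between the two chosen vertices there is a set $J$ of five
consecutive positions containing no end of such a rung. The two arcs of $C(F)$
between the chosen vertices contain disjoint paths crossing $J$ in opposite
directions.

We claim that these paths run along lanes. This is clear if sectors $1$ and $2$
are nondegenerate. Otherwise exactly one of them is degenerate. The lane
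outside that sector has an even number $a_j$, so $C(F)$ avoids this lane over
$J$. Only two vertices remain in each position of $J$, and each path uses
exactly one of them. Between two consecutive positions there are two lane edges
and one rung, and the rung meets both lane edges. So the paths use the lane
edges, as claimed.

By Lemma~\ref{lemSigns}, the numbers $a_i$ of these two lanes are $1$ and $-1$.
Renumber so that they are lanes $1$ and $2$. Then $a_3=0$, and we may take
$w=x_3+cu$. Condition \eqref{eqOblique} in sectors $1$, $2$ and $3$ becomes,
respectively,
\begin{equation}\label{eqThree}
c+b+m+m'=\pm1,\qquad c-m'=\pm1,\qquad c-m=\pm1 .
\end{equation}
As $b=10N$, the first equation is incompatible with each of the other two.

\emph{Step 3: the two cases.}
If no rung of $C(F)$ has an end with index in $[N/4,3N/4]$, the paths of Step 2
extend through this range and (a) holds. Suppose that some rung has such an
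end. Then \eqref{eqThree} excludes the labels of all oblique edges at $s_i$ and
$r_i$. So $C(F)$ avoids these vertices. It consists of rungs and of arcs of the
cycle $Z$ formed by the poles and lanes $1$ and $2$.

Suppose that the rungs lie in sector $1$. By \eqref{eqThree} there are at most
two, and if there are two, they have labels $(m,m')$ and $(m+1,m'+1)$. A cycle
using both is a quadrilateral. So there is only one rung, and (b) holds.

Suppose that the rungs lie in sectors $2$ and $3$. Then each of them ends at
$p_3(c-1)$ or $p_3(c+1)$. If $C(F)$ contained no pole, it would have at most
ten vertices. The poles and the vertices $p_3(c\pm1)$ are all congruent to
$\pm u$ modulo $w$, so they give parallel sides of $F$. A convex polygon has at
most two sides in one direction. Hence $C(F)$ contains exactly one pole and
exactly one vertex of lane $3$. Removing the latter leaves an arc of $Z$
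through the pole, and (b) holds.

Finally, consider case (b). The function $\det(\,\cdot\,,u,w)$ vanishes on the
pole and on lane $3$, so their sides have constant height. By
Lemma~\ref{lemSigns} it is a nonzero constant on the normals of each of the two
paths. So these paths give the two monotone chains of the polygon $F$.
\end{proof}

\subsection{A long level curve}

\begin{proof}[Proof of Proposition \ref{propMain}]
The \emph{width} of a path in $\partial Q$ is the diameter, in the graph of
$K_L$, of the set of vertices whose facets it meets. A path of width $W$ has a
subpath of width at least $W/(r+1)-2$ which avoids any $r$ prescribed facets.
To see this, consider the distance from one end of a diameter, and take a
subpath crossing a longest interval of values not attained by the prescribed
facets. Below, ``bounded'' means bounded independently of $L$.

\emph{Step 1: a level curve.}
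Take a lattice triangle of side $L$ containing $p_1(N/2)$. Its vertices and
their neighbours are central, and its lattice distances agree with distances in
$K_L$. The facets of its vertices form a disc $D\subset\partial Q$. Divide
$\partial D$ into three arcs corresponding to the sides of the triangle.

Collapse each component of each level set of the piecewise linear function
$h|_D$ to a point. The resulting Reeb graph is a tree, because $D$ is simply
connected. The images of the three arcs are pairwise intersecting subtrees, so
they have a common point. Thus some component of a level set meets all three
arcs. It contains a path $A$ of width at least $L/2$. This path has constant
height, say $t$, and meets only facets of central vertices.

\emph{Step 2: avoiding folds of type {\rm(a)}.}
Suppose that $A$ meets such a fold at a point of the facet of $p_i(m)$. The
corresponding side of the fold joins the heights $\gamma_i(m-1)$ and
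$\gamma_i(m)$, so $t$ lies between them. Hence \emph{every} fold of type (a)
running along lane $i$ has a point of height $t$ on this facet. Apply
Lemma~\ref{lemLevel} to a piece containing one such fold. It shows that there
are at most four possible values of $m$. So, by avoiding at most twelve facets,
we get a subpath $A_1\subset A$ which meets no fold of type~(a).

\emph{Step 3: avoiding folds of type {\rm(b)}.}
Divide the folds of type (b) which meet $A_1$ into six classes, according to
their pole and their pair of lanes. Consider one class, say that of $-u$ and
lanes $1,2$.

Let $F$ and $F'$ belong to this class, and let a fold $F''$ lie between them in
$\Gamma$. Since $F''$ separates $F$ from $F'$, it meets $A_1$. It also meets
every edge of $Q$ which meets both $F$ and $F'$. So $C(F'')$ contains $-u$ and
more than $N/5$ vertices of each of lanes $1$ and $2$. Thus $F''$ is long and
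is not of type (a), so it belongs to the same class. It follows that any two
folds of the class are joined by a chain of folds of the class, in which
consecutive folds lie in a common piece.

Let $Y$ be the set of vertices of lane $1$ whose facets contain a point of
height $t$ of some fold of the class. Each fold of the class contributes to
$Y$, by the last assertion of Lemma~\ref{lemFolds}. The lane~$1$ paths of these
folds are all initial parts of the longest one. Along that path the sign is
constant, and $\gamma_1$ is strictly monotone, so it takes the value $t$ at
most once. Applying Lemma~\ref{lemLevel} along the chains, we obtain
$|Y|\leqslant2$. The same argument applies to lane $2$.

If $A_1$ meets a fold of the class on a side from lane $3$, then that whole
side has height $t$. Its vertex in $K_L$ is then adjacent to a vertex of $Y$.
Lane vertices have bounded degree. So $A_1$ meets folds of type (b) only within
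a bounded number of facets. Avoiding them, we get a subpath $A_2\subset A_1$
which meets no long fold, and whose width tends to infinity with $L$.

\emph{Step 4: a central piece.}
Let $F$ be a fold meeting $A_2$. For large $L$ the cycle $C(F)$ lifts to the
triangular lattice, where it encloses a disc of diameter at most $1000$. Call
the corresponding side of $F$ its \emph{small side}.

The pieces meeting $A_2$ form a subtree of $\Gamma$. Direct each edge of this
subtree away from the small side of its fold, and let $\Pi$ be a sink. A point
of $A_2\setminus\Pi$ lies on the small side of a fold of $\Pi$ which meets
$A_2$. Hence every facet met by $A_2$ is within distance $1000$ of a facet met
by $A_2\cap\Pi$. By Lemma~\ref{lemLevel} there are at most twelve facets of the
latter kind. So $A_2$ meets a bounded number of facets. These facets form a
connected subgraph of $K_L$, so the width of $A_2$ is bounded. This is a
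contradiction for large $L$.
\end{proof}

\subsection{Cohomology rings}
Fix $L$ as in Proposition~\ref{propMain} and put $B=H^*(X_L)$. A toric origami
manifold with the cohomology ring of a smooth complete toric variety is
orientable and has the same dimension as that variety. Its cohomology is
generated in degree two, so Section~\ref{secPrelim} applies to it.

\begin{prop}\label{propThree}
No toric origami manifold has cohomology ring $B$.
\end{prop}

\begin{proof}
By Steinitz's theorem, the weighted sphere of such a manifold would be that of
a quasitoric $6$-manifold. The latter has cohomology ring $B$ by
\eqref{eqCoh}. By Lemma~\ref{lemPog} and Proposition~\ref{propRigid}, this
weighted sphere is that of $X_L$. This contradicts
Proposition~\ref{propMain}.
\end{proof}

\begin{prop}\label{propHigh}
For $d\geqslant1$, no toric origami manifold has the cohomology ring of
$X_L\times\CP^d$.
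\end{prop}

\begin{proof}
Suppose that $M$ does, and let $K$ be its sphere. Let $U=H^2(X_L)$, and let $e$
be the number of non-edges of $K_L$. Then $B=\Sym(U)/I_B$, where $I_B$ is
generated by $e$ quadrics, and
\[
H^*(M)=\Sym(U\oplus\Z x)/I,\qquad I=(I_B,\,x^{d+1}).
\]
By \eqref{eqCoh}, $I$ is also generated by the products $\prod_{p\in\tau}v_p$
over the minimal non-faces $\tau$ of $K$. Each class $v_p$ is nonzero, since it
divides a generator of the top cohomology.

The linear forms in \eqref{eqCoh} are a regular sequence in the face ring
$\Q[K]$. So the graded Betti numbers of $\Q[K]$ are determined by $H^*(M)$; see
\cite[Section 3]{CPS}. They therefore agree with those of the join
$K_L*\partial\Delta^d$. In particular, $K$ has $e$ minimal non-faces with two
vertices and one more with $d+1$ vertices, and the corresponding products
generate $I\otimes\Q$ minimally. As $K$ is not a cone, each of its vertices
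lies in a minimal non-face.

We claim that $K=K'*\partial\tau$, where $\tau$ is a minimal non-face with
$d+1$ vertices, and that $v_p\in U$ for all vertices $p$ of $K'$.

Let $d\geqslant2$. All quadrics of $I$ lie in $\Sym^2U$, so $v_p,v_q\in U$ for
every non-edge $pq$. Let $\tau$ be the remaining minimal non-face. Modulo $U$
the ideal $I$ becomes $(x^{d+1})$, so $v_p\notin U$ for all $p\in\tau$. The
claim follows.

Let $d=1$. All minimal non-faces are now non-edges $pq$, and each product
$v_pv_q$ lies in $\Sym^2U\oplus\Z x^2$. So either $v_p,v_q\in U$, or $v_p$ and
$v_q$ are proportional to $x+y$ and $x-y$ for some $y\in U\otimes\Q$. Thus
$K=K'*K''$, where $K'$ is spanned by the vertices with $v_p\in U$. Let $e'$ and
$e''$ be the numbers of non-edges of $K'$ and $K''$. Then $e'+e''=e+1$ and
$e''\geqslant1$.

Two non-edges of $K''$ with a common vertex would give proportional products.
So $K''$ is the boundary of a cross-polytope. Hence $e''\leqslant4$, and so
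$e'\geqslant2$. By Hochster's formula, the number of chordless $4$-cycles in a
flag complex is one of its graded Betti numbers. For $K_L*\partial\Delta^1$
this number is $e$, by Lemma~\ref{lemPog}. Therefore
$e'e''\leqslant e=e'+e''-1$. This forces $e''=1$ and proves the claim.

Reducing $I$ modulo $U$ now shows that $v_p=\pm x+y_p$ with $y_p\in U$, for
each $p\in\tau$. Fix such a $p$. Let $M'$ be the preimage of the intersection
of the facets $G_q$ with $q\in\tau\setminus\{p\}$. It is a toric origami
$6$-manifold with sphere $K'$. In \eqref{eqCoh} set $v_p=0$, and use $d$ of the
linear relations to eliminate the other variables of $\tau$. This gives
\[
H^*(M')\cong H^*(M)/(v_p)\cong B/(y_p^{\,d+1}).
\]
The total rank of the cohomology is the number of maximal simplices of the
sphere. So the rank of $H^*(M')$ is the rank of $H^*(M)$ divided by $d+1$,
which is the rank of $B$. Since $B$ is torsion-free, $H^*(M')\cong B$. This
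contradicts Proposition~\ref{propThree}.
\end{proof}

The varieties $X_L\times\CP^{n-3}$ are quasitoric, and their second Betti
numbers grow with $L$. This completes the proof of Theorem~\ref{thmMain}.

\section{Proof of Theorem \ref{thmPolytope}}\label{secPolytope}

\begin{con}
Let $n\geqslant18$. Divide a set $V$ of $n+3$ elements into classes $V_j$,
$j\in\Z/7$, each with at least three elements. Place $V_j$ at the $j$-th vertex
of a regular heptagon. This is the Gale diagram of a simple $n$-polytope $P$
whose facets are indexed by $V$; see \cite[Chapter 6]{Gr}. Call a triple in $V$
\emph{basic} if its classes are $\{j,j+1,j+4\}$ or $\{j,j+2,j+4\}$ for some
$j$. These are the triples whose triangle contains the centre. The vertices of
$P$ correspond to the basic triples: each vertex lies on all facets except
those in its triple.
\end{con}

By Gale duality, a characteristic function $\Lambda$ on $P$ amounts to vectors
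$g_p\in\Z^3$, $p\in V$, such that every basic triple gives a basis of $\Z^3$.
The two families are related by $\sum_p\langle\xi,\Lambda(p)\rangle g_p=0$ for
all $\xi$.

Such vectors exist. Label the nonzero vectors of $(\Z/2)^3$ by $\Z/7$, so that
the lines of the Fano plane are the sets $\{j,j+1,j+3\}$. For $p\in V_j$ let
$g_p$ be the lift of the $j$-th vector with entries $0$ and $1$. A basic triple
has odd determinant. A $3\times3$ matrix of zeros and ones has determinant at
most $2$ in absolute value. So these determinants are $\pm1$, and $P$ carries a
quasitoric manifold.

Now suppose that some quasitoric manifold over $P$ is equivariantly
homeomorphic to a toric origami manifold. Take $\Lambda(p)=\nu_p$, and let
$g_p$ be the dual vectors. By (O1), the vector
\begin{equation}\label{eqOmega}
\omega=\sum_{p\in V}\ell_p\,g_p\in\R^3
\end{equation}
is the same at all points of $Q$. We will contradict Lemma~\ref{lemTriangle}.

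\emph{Step 1: the Fano plane.}
Any two classes occur together in a basic triple. So representatives of the
seven classes reduce modulo $2$ to the seven distinct nonzero vectors. Any six
of these determine the seventh, so $g_p\bmod2$ depends only on the class of
$p$. This identifies $\Z/7$ with the Fano plane.

Each of $j+4,j+5,j+6$ completes $\{j,j+3\}$ to the classes of a basic triple.
So the line through $j$ and $j+3$ contains $j+1$ or $j+2$. If $\{j,j+1,j+3\}$
is a line, then $\{j+1,j+3,j+4\}$ is not, and so $\{j+1,j+2,j+4\}$ is. Thus,
after reflecting the heptagon if necessary, the lines are the seven sets
$\{j,j+1,j+3\}$.

The Fano plane is not representable over $\Q$. So representatives of some line
are linearly independent. After a rotation we obtain $q\in V_0$, $q'\in V_1$
and $p\in V_3$ with $\det(g_p,g_q,g_{q'})\ne0$.

\emph{Step 2: two linear functions.}
Put $\varphi=\det(g_p,g_q,\,\cdot\,)$ and
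$\varphi'=\det(g_p,g_{q'},\,\cdot\,)$. Their common kernel is $\R g_p$. For
$a\in V_5\cup V_6$ both triples $\{p,q,a\}$ and $\{p,q',a\}$ are basic. So
$\varphi(g_a)$ and $\varphi'(g_a)$ equal $\pm1$. Let
$\eta(a)=\varphi(g_a)\varphi'(g_a)$.

Suppose that $\eta(a)=\eta(a')$ for some $a\in V_5$ and $a'\in V_6$. Then one
of the vectors $g_a\pm g_{a'}$ is an integer multiple of $g_p$. This is
impossible modulo $2$, because $\{3,5,6\}$ is not a line. Hence $\eta$ equals
$1$ on one of the classes $V_5,V_6$ and $-1$ on the other.

\emph{Step 3: a triangle.}
By \eqref{eqOmega}, the values of $\ell_a$ at the vertices with triples
$\{p,q,a\}$ and $\{p,q',a\}$ are $\varphi(\omega)/\varphi(g_a)$ and
$\varphi'(\omega)/\varphi'(g_a)$. Their product is
$\varphi(\omega)\varphi'(\omega)\eta(a)$. By Step 2, this product is
nonpositive for all $a$ in one of the two classes.

Choose three elements $a_1,a_2,a_3$ of that class. For each of them, one of the
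two values is nonpositive. So, after interchanging $q$ and $q'$ if necessary,
$\ell_{a_i}$ is nonpositive at the vertex $\{p,q,a_i\}$ for at least two
indices $i$. But the three vertices $\{p,q,a_i\}$ form a triangular $2$-face of
$P$, and the edge opposite to $\{p,q,a_i\}$ lies on $G_{a_i}$. This contradicts
Lemma~\ref{lemTriangle} and proves Theorem~\ref{thmPolytope}.

\section{Proof of Theorem \ref{thmOda}}\label{secOda}

Let $e_1,e_2,e_3$ be the standard basis. Put $f_0=-e_1-e_2-e_3$ and
$f_i=e_i+f_0$ for $i=1,2,3$. Oda's fan has the ten maximal cones
\[
e_1e_2e_3,\qquad e_if_ie_{i+1},\qquad f_ie_{i+1}f_{i+1},\qquad f_0f_if_{i+1},
\]
where $i$ runs cyclically through $1,2,3$. Consider the polytopes
\begin{align*}
\Pi_1&=\{x,y,z\geqslant0,\ \ y+z\leqslant24,\ \ x+z\leqslant20,\ \
 x+y\leqslant22,\ \ x+y+z\leqslant32\},\\
\Pi_2&=\Pi_1\cap\{x\leqslant2,\ \ 2x+z\leqslant21\},\\
\Pi_3&=\{x\leqslant2,\ \ y\geqslant0,\ \ y+z\leqslant24,\ \
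 16\leqslant x+z\leqslant20,\ \ 2x+z\leqslant21\},\\
\Pi_4&=\{x\leqslant2,\ \ y\geqslant0,\ \ y+z\leqslant24,\ \ x+z\geqslant16\}.
\end{align*}
Glue $\Pi_j$ to $\Pi_{j+1}$ along the polygon $F_j$ with the following
vertices:
\[
\begin{array}{lll}
F_1\ (x=0):&&(0,0,0),\ (0,22,0),\ (0,22,2),\ (0,4,20),\ (0,0,20);\\
F_2\ (2x+z=21):&&(1,0,19),\ (1,5,19),\ (2,7,17),\ (2,0,17);\\
F_3\ (x+z=16):&&(2,0,14),\ (2,10,14),\ (-8,0,24).
\end{array}
\]
The two polytopes coincide near $F_j$ in each case. Also
$F_1\cap F_2=F_2\cap F_3=\varnothing$.

The non-fold facets lie in the seven planes
\[
x=2,\quad y=0,\quad z=0,\quad y+z=24,\quad x+z=20,\quad x+y=22,\quad x+y+z=32 .
\]
Up to sign, their normals are $e_1,e_2,e_3,f_1,f_2,f_3,f_0$, respectively. The
facets lying in any one of these planes glue to a single facet of $Q$. The
vertices of the pieces which are not on folds, together with the facets through
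them, are as follows:
\[
\begin{array}{llll}
\Pi_1:&(20,0,0)\ \ e_2f_2e_3,&(20,2,0)\ \ f_2e_3f_3,&(8,12,12)\ \ f_0f_1f_2,\\
      &(10,12,10)\ \ f_0f_2f_3,&(8,14,10)\ \ f_0f_3f_1;\\
\Pi_2:&(2,0,0)\ \ e_1e_2e_3,&(2,20,0)\ \ e_3f_3e_1,&(2,20,4)\ \ f_3e_1f_1;\\
\Pi_3:&(-4,0,24)\ \ f_1e_2f_2;\\
\Pi_4:&(2,0,24)\ \ e_1f_1e_2.
\end{array}
\]
At each of these ten vertices, and at each vertex of a fold, exactly three
facets meet and their primitive normals have determinant $\pm1$. So the pieces
are Delzant, and we have an origami template whose graph is a path.

Its orbit space is a $3$-ball. The dual cell sphere has seven vertices and ten
triangles, and hence fifteen edges. The triangles are those of Oda's fan, and
they contain fifteen distinct pairs of vertices. So the dual sphere is the
simplicial complex of Oda's fan, with the same vectors up to sign. Both orbit
spaces are $3$-balls with this face structure, so they are homeomorphic as
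manifolds with corners. A locally standard action with $H^2(Q)=0$ is determined
by $Q$ and $\Lambda$ \cite[Section 4]{MP}. This proves Theorem~\ref{thmOda}.

\section{Discussion and open questions}\label{secOpen}

\subsection{Orbit spaces in low dimensions}
The proof of Theorem~\ref{thmPolytope} needs three facets in each of the seven
classes, which is where the bound $n\geqslant18$ comes from. We have not
settled the lower dimensions. In particular, the following case of
\cite[Problem~1]{AMPZ} remains open.

\begin{problem}
Is every simple $3$-polytope combinatorially equivalent to the orbit space of a
toric origami manifold?
\end{problem}

\subsection{Small toric varieties}
Theorem~\ref{thmOda} shows that non-projectivity alone is not an obstruction.
On the other hand, our threefolds have very large Picard numbers, and we have
not tried to optimize $L$.

\begin{problem}
What is the least Picard number of a smooth complete toric threefold which is
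not equivariantly homeomorphic to a toric origami manifold?
\end{problem}

\end{document}
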